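\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Prob}{\operatorname{Prob}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Logarithmic finite-size corrections in Lyapunov spectra\\ of band random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the mean Lyapunov exponents $\gamma_i(b,N)$ of a band random matrix of bandwidth $b$ and length $N$ attached to ordered leads. We prove that $\gamma_i(b,N)=(1-b/N)\gamma_i(b,\infty)+O(\ln b/N)$, uniformly in $i$, $b$ and $N\ge5b$. The error term is sharp: averaged over a window in the bulk of the spectrum, the correction is $+(\ln b)/2N$ to leading order. For large $b$ the bulk thus converges from above, and the power law proposed by Kottos, Politi and Izrailev fails. We also find explicit scaling functions at both ends of the spectrum. The correction changes sign at $i\approx3b/\ln b$.
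\end{abstract}

\section{Introduction}

Lyapunov exponents measure the instability of trajectories in dynamical systems and the decay of waves in disordered ones. In a wire with many channels the smallest positive exponent is the inverse localization length, and the full spectrum governs the transmission of all the channels.

Band Random Matrices (BRM) are a standard model of such wires. Their localization length was predicted to scale as the square of the bandwidth $b$ \cite{FM}, and this scale has since been confirmed by rigorous results on delocalization \cite{YY} and localization \cite{D25}. The Lyapunov spectrum of infinite BRMs was studied numerically in Ref.~\cite{KPIR}.

The conductance of a sample of length $N$ depends instead on the finite-length exponents $\gamma_i(b,N)$ \cite{KIP}. Kottos, Politi and Izrailev \cite{KPI} asked how these approach their limits, as a function of both $b$ and $N$. From simulations with $b\le40$ they concluded that the convergence is always from below. They proposed a correction proportional to $b/N$ for the maximal exponent and to $b^{0.3-i/b}/N$ in the bulk. For the minimal exponent they could not decide whether the convergence is slower than $1/N$.

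In this paper we treat the same model rigorously, for a general distribution of the entries. We prove the $b/N$ law at the top of the spectrum, with its coefficient, and show that no exponent converges more slowly than $1/N$. We disprove the bulk law and obtain the leading term that replaces it. This term is logarithmic in $b$, has the opposite sign, and is caused by the mismatch between the leads and the sample. The estimates are uniform in $N$, so they cover both the metallic and the localized regime.

Sec.~2 defines the model. In Sec.~3 we recall what is known about finite-length exponents and state our results. They are proved in Sec.~4, and Sec.~5 discusses what remains open.

\section{The Model}

As in Ref.~\cite{KPI}, we consider the Schr\"odinger equation at zero energy,
\be\label{eq}
\sum_{|m-n|\le b}H_{nm}\psi_m=0,\qquad n\in\mathbb Z,
\ee
with $H$ real and symmetric. The sample occupies the sites $1,\dots,N$, where $b\ge2$ and $N\ge5b$. Its first $b$ and last $b$ sites are the \emph{contacts}, and the others form the \emph{core}. An entry inside the band is random if at least one of its indices lies in the core. Otherwise it equals a constant $U$, with $1\le U\le\sqrt b$. Thus $N$ is the number of rows that contain random entries, that is, the number of one-step transfer matrices needed to pass from one lead to the other.

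The random entries are independent up to symmetry, with one law on the diagonal and one off it. They have mean zero and variance $1+\delta_{nm}$, and their densities and fourth moments are bounded by a number $C_0$. The positive constants $C,c$, and those implicit in $O(\cdot)$, depend only on $C_0$. The model of Ref.~\cite{KPI} has Gaussian entries and $U=1$.

From now on we divide $H$ by $\sqrt b$, which does not affect Eq.~(\ref{eq}). The hopping in the leads becomes $u=U/\sqrt b$, and we measure the mismatch by
\be
\Lambda=-2\ln u=\ln(b/U^2)\in[0,\ln b].
\ee

The leads have dispersion law $u\sin[(2b+1)p/2]/\sin(p/2)$. At zero energy they carry $2b$ plane waves, with momenta and speeds
\be
p_k=\frac{2\pi k}{2b+1},\qquad |v_k|=\frac{u(2b+1)}{\omega_k},\qquad \omega_k=2\Big|\sin\frac{p_k}2\Big|,\qquad k=\pm1,\dots,\pm b .
\ee
For $n\le b$ every solution has the form
\be\label{waves}
\psi_n=\sum_k c_k|v_k|^{-1/2}e^{\ii p_kn}.
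\ee
For $n>N-b$ it has the same form with amplitudes $Fc$, which defines the transfer matrix $F$. We write $c=(c_+,c_-)$, listing first the right-moving waves and then their complex conjugates.

For two solutions, the Wronskian
\be\label{wr}
w(\phi,\psi)=\sum_{m\le n<l}H_{lm}(\phi_l\psi_m-\phi_m\psi_l)
\ee
does not depend on $n$. Evaluating it in a lead gives $w(\bar\phi,\psi)=\ii\,c_\phi^\dagger\sigma_3c_\psi$, where $\sigma_1,\sigma_2,\sigma_3$ denote Pauli matrices acting on $b\times b$ blocks. The flux is $-\ii w(\bar\psi,\psi)$, and its conservation reads $F^\dagger\sigma_3F=\sigma_3$. By the polar decomposition \cite{B}, the singular values of $F$ are $e^{\pm x_i}$ with $x_1\ge\dots\ge x_b\ge0$, and the diagonal blocks of $F^{\pm1}$ have singular values $\cosh x_i$. The finite-length exponents are
\be
\gamma_i(b,N)=\av{x_i}/N ,
\ee
where $\av{\cdot}$ is the disorder average. By the subadditive ergodic theorem they converge to the exponents $\gamma_i=\gamma_i(b,\infty)$ of the infinite matrix. We study the corrections
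\be
D_i=N\,[\gamma_i(b,N)-\gamma_i],\qquad \delta\gamma_i=1-\frac{\gamma_i(b,N)}{\gamma_i}=-\frac{D_i}{N\gamma_i}.
\ee

\section{Scaling behaviour}

In this notation the laws proposed in Ref.~\cite{KPI} are $\delta\gamma_1\propto b/N$ and
\be\label{kpi}
D_i\approx-1.1\,b^{\,0.3-i/b}\qquad(i/b\gtrsim0.1).
\ee
The first was explained there by the observation that the growth rate in the contacts is half of that in the core. The second was a fit, and its authors warned that the small accessible sizes might hide a different dependence.

The classical limit theorems for random matrix products \cite{LP} hold at fixed dimension and do not give the dependence on $b$. The closest quantitative result known to us is that of Hanin and Paouris \cite{HP} for products of $N$ full $n\times n$ Gaussian matrices. They bound the deviations of a sum of consecutive exponents ending at the $k$th one, down to the scale $k\ln(en/k)/N$. For a single exponent in the bulk this scale is $n/N$. Our bounds concern mean values, and their error depends on the number of exponents in the sum instead of their position. They also need no rotational invariance, which the transfer matrices of a BRM lack.

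Recent work on band models addresses other quantities. Drogin \cite{D26} estimates the top exponent and the gaps of the block Anderson model at infinite length. Han \cite{Han} compares short and long non-Hermitian band matrices, through exterior powers of transfer matrices, to find the log-determinant per site. Ghosal and Remy \cite{GR} obtain a diffusion of Dorokhov--Mello--Pereyra--Kumar type for the transmission of Gaussian band matrices with matched ports. We know of no earlier rigorous estimate of $D_i$ with explicit dependence on $b$.

Throughout, $I\subset\{1,\dots,b\}$ is a set of $j$ consecutive indices, and
\be
[f]_I=\frac1j\sum_{i\in I}f_i,\qquad L_j=\ln\frac{eb}{j}.
\ee

\begin{theorem}[whole spectrum]\label{t1}
For every $I$, $\ \big|[D+b\gamma]_I\big|\le C(\Lambda+L_j)$. In particular, for every $i=1,\dots,b$,
\be\label{main}
\Big|\gamma_i(b,N)-\Big(1-\frac bN\Big)\gamma_i\Big|\le\frac{C\ln b}{N}.
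\ee
For $i\le cb/\ln b$,
\be\label{top}
\delta\gamma_i=\frac bN\Big[1+O\Big(\frac{i\ln b}{b}\Big)\Big].
\ee
For the minimal exponent, $|\gamma_b(b,N)-\gamma_b|\le C\ln b/N$.
\end{theorem}

\begin{theorem}[bulk]\label{t2}
Let $0<\varepsilon<1/2$. If $I\subset[\varepsilon b,(1-\varepsilon)b]$, then
\be\label{bulk}
\big|[D]_I-\Lambda/2\big|\le C(L_j+1/\varepsilon).
\ee
Moreover,
\be\label{l1}
\frac1b\sum_{\varepsilon b\le i\le(1-\varepsilon)b}\big|D_i-\Lambda/2\big|\le C\big(\ln(N/b)+1/\varepsilon\big).
\ee
\end{theorem}

Take $U=1$ and let $I$ consist of the indices between $0.5b$ and $0.9b$. Eq.~(\ref{kpi}) predicts that $[D]_I$ is negative and tends to zero. By Eq.~(\ref{bulk}) it equals $\frac12\ln b+O(1)$ for all $N\ge5b$. Since $b\gamma_i=O(1)$ in this range (Eq.~(\ref{gb}) below), the logarithm in Eq.~(\ref{main}) cannot be removed. For the same reason Theorem~\ref{t2} is unchanged if the contacts are not counted in the length.

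\begin{theorem}[ends of the spectrum]\label{t3}
Let $b\to\infty$, with $N\ge5b$, $U$ and $I$ depending on $b$ in any way such that $\Lambda\to\infty$ and $L_j=o(\Lambda)$.

(a) If $i\Lambda/b\to z\in(0,\infty)$ uniformly for $i\in I$, then
\be\label{up}
\frac{[D]_I}{\Lambda}\to\begin{cases}-\frac12(1+1/z),&z\le1,\\[2pt] \phantom{-}\frac12(1-3/z),&z\ge1.\end{cases}
\ee

(b) If $(b-i)\Lambda/b\to\zeta\in[0,\infty)$ uniformly for $i\in I$, then
\be\label{low}
\frac{[D]_I}{\Lambda}\to\Psi(\zeta)=\frac{\zeta}{4+2\sqrt{4+\zeta^2}} .
\ee
\end{theorem}

For $U=1$ the hypothesis on $j$ is just $j=b^{1-o(1)}$. Both functions tend to the bulk value $1/2$ at large argument, and the first changes sign at $z=3$.

\section{Analysis}

\subsection{The method}

We cut the sample at a block of $b$ sites and show that the disorder in this block makes the singular values of the two halves multiply, index by index, up to a small error. This subsection contains the three lemmas that are needed.

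Let $s_1(A)\ge s_2(A)\ge\dots$ be the singular values of $A$, padded with zeros, and let $\vol_kA=s_1(A)\cdots s_k(A)$. We use the standard inequalities \cite{Bh}
\begin{gather}
s_{m+n-1}(A+A')\le s_m(A)+s_n(A'),\qquad s_{m+n-1}(AA')\le s_m(A)s_n(A'),\label{weyl}\\
\prod_{i\in I}s_i(AA')\le\vol_jA'\prod_{i\in I}s_i(A).\label{gn}
\end{gather}
The last one, due to Gel'fand and Naimark, also holds with $A'A$ on the left.

A random matrix $A$ with at most $2b$ rows and columns will be called \emph{tame} if
\be
\av{\ln(1+s_m(A))}\le CL_m,\qquad m=1,\dots,b.
\ee
By Eq.~(\ref{weyl}), the sum and the product of two tame matrices are tame, whether or not they are independent. Since $\sum_{m\le j}L_m\le2jL_j$, a tame matrix satisfies
\be\label{tv}
\av{\ln\vol_jA}\le CjL_j .
\ee

The letter $X$ denotes a $b\times b$ diagonal block of $H$ in the core. The letter $B$ denotes a random block that couples $b$ consecutive sites to the next $b$ sites. It is lower triangular, with independent entries of variance $1/b$. Lata{\l}a's theorem \cite{La} states that a matrix with independent centred entries $a_{nm}$ has mean norm at most
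\[
C\Big[\max_n\Big(\sum_m\av{a_{nm}^2}\Big)^{1/2}+\max_m\Big(\sum_n\av{a_{nm}^2}\Big)^{1/2}+\Big(\sum_{n,m}\av{a_{nm}^4}\Big)^{1/4}\Big].
\]
Applied to $B$ and to the two triangular halves of $X$, it gives $\av{\|B\|}+\av{\|X\|}\le C$. So $B$ and $X$ are tame.

For Hermitian $S$, bounds on $(X+S)^{-1}$ are known \cite{FV,APSSS}. We need a version for arbitrary $S$.

\begin{lemma}\label{inv}
Let $S$ be a deterministic complex $b\times b$ matrix and let $V_1,V_2$ be deterministic $b\times k$ isometries. Then $V_1^\dagger(X+S)V_2$ is almost surely invertible and its inverse is tame, uniformly in $S$, $V_1$, $V_2$ and $k$.
\end{lemma}

\begin{proof}
We first treat $K=(X+S)^{-1}$. The principal minors of $X+S$ are nonzero polynomials in the diagonal entries, so almost surely none vanishes.

\emph{Step 1: the norm.} Fix $\alpha\ne\beta$ and condition on all entries except $(y_1,y_2,y_3)=\sqrt b\,(X_{\alpha\alpha},X_{\beta\beta},X_{\alpha\beta})$. By the Schur formula, the $\{\alpha,\beta\}$ block of $K$ is
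\[
\sqrt b\begin{pmatrix}y_1+a_1&y_3+a_3\\ y_3+a_4&y_2+a_2\end{pmatrix}^{-1}
\]
with fixed complex $a_1,\dots,a_4$. The matrix being inverted has determinant
\[
\Delta=y_1y_2-y_3^2+a_2y_1+a_1y_2-(a_3+a_4)y_3+(a_1a_2-a_3a_4).
\]
Let $\kappa\ge1$ be the largest modulus of a coefficient of $\Delta$. Then $|a_1|,|a_2|,|a_3+a_4|\le\kappa$ and $|a_3a_4|\le2\kappa^2$, whence $|a_3|,|a_4|\le2\kappa$.

By the multivariate Remez inequality \cite{BG}, a nonzero real quadratic polynomial on a cube in $\mathbb R^3$ has modulus below $\delta$ times its maximum on at most a fraction $12\sqrt\delta$ of the cube. On $[-T,T]^3$ with $T\ge1$, the real or the imaginary part of $\Delta$ has maximum modulus at least $c\kappa$. The variables $y_a$ have bounded densities and variances. Hence, outside an event of probability $C/T$, they lie in this cube and $|\Delta|\ge\kappa T^{-8}$. The four entries of the block are then at most $3\sqrt b\,T^9$. A union bound over $\alpha,\beta$ gives
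\be\label{tail1}
\Prob(\|K\|>e^y)\le Cb^3e^{-y/9}.
\ee

\emph{Step 2: counting.} This step is a matrix Dyson equation argument of the kind used in Ref.~\cite{HT}. For $b^{-1/8}\le\eta\le1$ put
\[
G=(\sigma_1\otimes X+\hat S-\ii\eta)^{-1},\qquad \hat S=\begin{pmatrix}0&S\\S^\dagger&0\end{pmatrix},\qquad \nu=\frac1b\sum_{i=1}^b\frac{\eta}{s_i(X+S)^2+\eta^2},
\]
where $\sigma_1$ is now $2\times2$. Let $g$ be the $2\times2$ matrix of normalized traces of the blocks of $G$. Then $(g-g^\dagger)/2\ii$ is $\nu$ times the identity.

Suppose first that $X$ is Gaussian, so that $\av{XAX}=(\operatorname{Tr}A+A^t)/b$ for fixed $A$. Integration by parts and $\|G\|\le1/\eta$ give, in operator norm,
\[
\av{(\sigma_1\otimes X)G}=-\av{(\sigma_1g\sigma_1\otimes1)G}+O(b^{-1}\eta^{-2}).
\]
The entries of $g$ are Lipschitz in $X$ with constant $Cb^{-1/2}\eta^{-2}$ for the Hilbert--Schmidt norm. By the Gaussian Poincar\'e inequality their variances are at most $Cb^{-2}\eta^{-4}$. Therefore
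\[
\big(\hat S-\ii\eta-\sigma_1\av g\sigma_1\otimes1\big)\av G=1+O(b^{-1}\eta^{-3}).
\]
The first factor is a Hermitian matrix minus $\ii(\eta+\av\nu)$, and the right side is bounded. It follows that $\av\nu\le\|\av G\|\le C/\av\nu$, so $\av\nu\le C$.

For general $X$, replace the entries by Gaussian ones, one at a time (Lindeberg's method). The third derivative of $\nu$ in one entry is at most $C/(b\eta^4)$, and the third absolute moments are $O(b^{-3/2})$. So $\av\nu$ changes by at most $Cb^{-1/2}\eta^{-4}\le C$ in total.

At most $2b\eta\nu$ singular values of $X+S$ lie in $[0,\eta]$. Markov's inequality with $\eta=\max(e^{-y},b^{-1/8})$ yields, for $y\ge0$,
\be\label{tail2}
\Prob(s_m(K)>e^y)\le C(b/m)(e^{-y}+b^{-1/8}).
\ee
If $m\le b^{15/16}$, integrating Eq.~(\ref{tail1}) gives $\av{\ln(1+s_m(K))}\le C\ln(eb)\le16CL_m$. If $m>b^{15/16}$, we bound the probability by $1$ for $y\le L_m$, by Eq.~(\ref{tail2}) up to $y=27\ln b$, and by Eq.~(\ref{tail1}) beyond. The integral is at most $L_m+C+Cb^{-1/16}\ln b$. Hence $K$ is tame.

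\emph{Step 3: compressions.} Complete $V_a$ to a unitary matrix $(V_a,V_a')$ and replace $S$ by $S_t=S+tV_1'V_2'^\dagger$. Block elimination shows that, as $t\to\infty$, the $k$ smallest singular values of $X+S_t$ tend to those of $V_1^\dagger(X+S)V_2$. The bound just proved is uniform in $t$, so Fatou's lemma gives both claims.
\end{proof}

The next lemma is the multiplication rule. It rests on the stability of Gaussian elimination without pivoting under noise, an idea taken from Sankar, Spielman and Teng \cite{SST}.

\begin{lemma}\label{glue}
Let the $b\times b$ matrices $(A_1,A_2,S)$ be jointly independent of $X$. Suppose that $A_1,A_2$ have integrable log singular values and that $e^{-h}S$ is tame for some $h\ge0$. Then for every $I$
\be
\Big|\big[\av{\ln s(A_1(X+S)A_2)}-\av{\ln s(A_1)}-\av{\ln s(A_2)}\big]_I\Big|\le C(h+L_j).
\ee
\end{lemma}

\begin{proof}
The product has the same singular values as $A=\Sigma_1M\Sigma_2$. Here $\Sigma_a=\operatorname{diag}(s_i(A_a))$ and $M=O_1^\dagger(X+S)O_2$, with unitary $O_a$ determined by $A_a$. Let $K_l$ be the inverse of the upper left $l\times l$ corner of $M$, padded with zeros, and let $K_0=0$. By Lemma~\ref{inv}, applied conditionally, $K_l$ is tame. Write $I=\{k+1,\dots,k+j\}$ and $\Pi=\prod_{i\in I}s_i(A_1)s_i(A_2)$.

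The matrix $M'=M-MK_kM$ differs from $M$ by rank $k$, so $s_{k+m}(A)\le s_m(\Sigma_1M'\Sigma_2)$. Its first $k$ rows and columns vanish, so the first $k$ entries of $\Sigma_1,\Sigma_2$ play no role in this product. Eq.~(\ref{gn}) then gives
\[
\prod_{i\in I}s_i(A)\le\vol_j(\Sigma_1M'\Sigma_2)\le\Pi\,\vol_jM'.
\]
Next let $l=k+j$. The matrix $M^{-1}-K_l$ has rank at most $b-l$, so
\[
1/s_{l+1-m}(A)=s_{b-l+m}(A^{-1})\le s_m(\Sigma_2^{-1}K_l\Sigma_1^{-1}).
\]
Only the first $l$ entries of $\Sigma_1,\Sigma_2$ enter on the right. Hence
\[
\prod_{i\in I}s_i(A)^{-1}\le\Pi^{-1}\vol_jK_l .
\]
Both $e^{-2h}M'$ and $K_l$ are tame, and Eq.~(\ref{tv}) completes the proof.
\end{proof}

Finally we need the small singular values of a triangular block. Put
\be
\ell_i=\ell_i(B)=\ln s_i(B^{-1}),\qquad\tau_i=\av{\ell_i}.
\ee
Their global distribution was found by Dykema and Haagerup \cite{DH}. We need its tail at indices $i=o(b)$, so we give a direct argument.

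\begin{lemma}\label{tri}
(a) Let $V$ be a real $b\times k$ isometry independent of $B$, and let $1\le r\le k$. Then $\av{\ln\vol_{k-r}(BV)}\ge-CkL_r$. The same holds for $B^t$.

(b) For all $i$, $\av{|\ell_i|}\le Cb/i$ and $\tau_i\ge cb/i-C\ln b$.

(c) If $i\to\infty$ and $i/b\to0$, then $2i\ell_i/b\to1$ in $L^1$.
\end{lemma}

\begin{proof}
Let $\xi$ be a vector of independent off-diagonal entries, scaled to unit variance. Let $P$ be a real orthogonal projector of rank $d$, and put $\chi=|P\xi|^2/d$. Then $\av\chi=1$ and $\operatorname{Var}\chi\le C/d$. By Ref.~\cite{RV}, the density of $P\xi$ on the range of $P$ is at most $C^d$, so $\Prob(\chi\le t)\le C\sqrt t$. Use $|\ln\chi|\le2|\chi-1|$ on $\{\chi\ge1/2\}$. On the complement, which has probability at most $C/d$, use the Cauchy--Schwarz inequality. This gives
\be\label{chi}
\av{|\ln\chi|}\le C/\sqrt d .
\ee

For $0\le r\le k$, expose the last $k-r$ rows of $BV$ in order. The $a$th of them has index $n_a=b-k+r+a$. Consider the vectors $y\in\mathbb R^k$ that are orthogonal to the previous $a-1$ rows and satisfy $(Vy)_n=0$ for $n>n_a$. They form a space of dimension at least $k-(a-1)-(b-n_a)=r+1$. So the distance of the $a$th row from the span of the previous ones is at least $|P\xi|/\sqrt b$. Here $\xi/\sqrt b\in\mathbb R^{n_a}$ is the random part of that row of $B$, and $P$ has rank $r+1$ and is independent of $\xi$. The product of these distances is at most $\vol_{k-r}(BV)$. By Eq.~(\ref{chi}), there is a random variable $\Xi$ with
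\be\label{xi}
\ln\vol_{k-r}(BV)\ge\Xi,\qquad\av{\Big|\Xi-\frac{k-r}2\ln\frac{r+1}b\Big|}\le\frac{Ck}{\sqrt{r+1}}.
\ee
This proves (a) for $B$. Reversing the order of the indices gives it for $B^t$.

Now let $\Phi_r=\ln\vol_{b-r}B$, so that $\ell_r=\Phi_r-\Phi_{r-1}$. In a minor of $B$ of size $b-r$, the $a$th row has index at most $a+r$. After the earlier rows have been assigned columns, at most $r+1$ nonzero entries remain available in it. The expansion of the minor thus has at most $(r+1)^{b-r}$ terms, and they are orthogonal. Bounding $e^{2\Phi_r}$ by the sum of the squared minors, we get
\[
\av{e^{2\Phi_r}}\le\binom br^2\Big(\frac{r+1}b\Big)^{b-r}.
\]
Jensen's inequality bounds $\av{\Phi_r}$ from above, and Eq.~(\ref{xi}) with $V=1$ bounds $\Phi_r$ from below. Together they give
\be\label{phi}
\av{\Big|\Phi_r-\frac b2\ln\frac{r+1}b\Big|}\le C\Big(rL_r+\frac b{\sqrt{r+1}}\Big),\qquad0\le r\le b,
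\ee
where $rL_r=0$ for $r=0$. Since $\ell_i$ decreases with $i$,
\[
(\Phi_{i+m}-\Phi_i)/m\le\ell_i\le(\Phi_i-\Phi_{i-m})/m .
\]
The choice $m=\lceil i/2\rceil$ on the right, with $\ell_i\ge-\ln\|B\|$, gives the first bound in (b). For the second, take $i+m+1=t(i+1)$ on the left, with $t$ a large fixed integer. If this makes $i+m$ exceed $b$, then $b/i\le2t$ and $\tau_i\ge-C$ suffices. For (c), the error in Eq.~(\ref{phi}) is $o(b)$. Take $m=\lfloor\delta i\rfloor$ on both sides and then let $\delta\to0$.
\end{proof}

\subsection{Convergence to the asymptotic limit}

We write $f\simeq f'$ if $|[f-f']_I|\le CL_j$ for every $I$.

\paragraph{Cutting the sample.}
Consider the block of sites $W_n=\{n+1,\dots,n+b\}$, and let $q$ be the restriction of a solution to it. On $W_n$, Eq.~(\ref{eq}) reads
\[
f^-+H_{W_nW_n}q+f^+=0,
\]
where $f^-$ and $f^+$ collect the terms from the sites to the left and to the right of $W_n$. The Wronskian is $w(\phi,\psi)=q_\phi^tf^-_\psi-(f^-_\phi)^tq_\psi$.

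Take the solutions that are outgoing in the left lead, $c=(0,a)$. For them write $q=Q_na$ and $f^-=Z_nq$. Their flux is $2\Im(q^\dagger f^-)=-|a|^2$, so $Q_n$ is invertible and $Z_n$ is well defined. The Wronskian of two such solutions vanishes, so $Z_n$ is symmetric. Consequently
\be\label{qq}
Q_nQ_n^\dagger=(-2\Im Z_n)^{-1}\quad\hbox{is real.}
\ee
Define $Q'$ and $Z'$ in the same way from the solutions that are outgoing in the right lead, with $q=Q'a'$ and $f^+=Z'q$.

Let $W_n$ lie in the core, with diagonal block $X$. The pair $(Q_n,Z_n)$ depends only on entries having an index $\le n$. The pair $(Q',Z')$ depends only on entries having an index $>n+b$. No entry of the band is of both kinds, so these two pairs and $X$ are independent. Up to reflection and phases, $(Q',Z')$ has the law of $(Q_{n'},Z_{n'})$ with $n'=N-n-b$.

If $\phi$ is outgoing on the left and $\psi$ is outgoing on the right, then
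\[
w(\phi,\psi)=-a^tQ_n^t(X+Z_n+Z')Q'a' .
\]
In the left lead the same Wronskian equals $\ii a^t(F^{-1})_{++}a'$. We obtain a form of the Fisher--Lee relation \cite{FL},
\be\label{fl}
\cosh x_i=s_i\big(Q_n^t(X+Z_n+Z')Q'\big).
\ee

Let $B=H_{W_nW_{n+b}}$, and mark the data on $W_{n+b}$ by a tilde. Then $f^+=B\tilde q$ and $\tilde f^-=B^tq$, which gives
\be\label{rec}
Q_{n+b}=-B^{-1}(X+Z_n)Q_n,\qquad Z_{n+b}=-B^t(X+Z_n)^{-1}B .
\ee
By Lemma~\ref{inv}, $Z_n$ is tame for all $n\ge2b$, uniformly in $n$. For such $n$ put $\lambda_i(n)=\av{\ln s_i(Q_n)}$. This is finite, because the one-step transfer matrices have log-integrable norms and $\|Q_n^{-1}\|^2\le2\|Z_n\|$. Lemma~\ref{glue} applied to Eq.~(\ref{fl}) gives
\be\label{add}
\av x\simeq\lambda(n)+\lambda(n'),\qquad N=n+n'+b,\quad n,n'\ge2b.
\ee

The left side depends only on $n+n'$. Hence $\theta(r)=[\lambda(2b+r)-\lambda(2b)]_I$ satisfies
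\[
|\theta(r+r')-\theta(r)-\theta(r')|\le CL_j,\qquad r,r'\ge0 .
\]
Fekete's lemma, applied to $\theta\pm CL_j$, shows that $\theta(r)$ stays within $CL_j$ of $r\lim_{r'\to\infty}\theta(r')/r'$. By Eq.~(\ref{add}) this limit is $[\gamma]_I$. Thus, uniformly in $n\ge2b$,
\[
\lambda(n)\simeq\lambda(2b)+(n-2b)\gamma .
\]
Lemma~\ref{glue} applied to Eq.~(\ref{rec}) also gives $\lambda(3b)\simeq\tau+\lambda(2b)$. Combining these relations with Eq.~(\ref{add}), we find
\be\label{red}
b\gamma\simeq\tau,\qquad D\simeq2\lambda(2b)-5\tau .
\ee
The length $N$ no longer appears on the right. Averaging the first relation over $[i/2,i]$ and using Lemma~\ref{tri}(b), we also get
\be\label{gb}
0\le\gamma_i\le C/i .
\ee

\paragraph{The contact.}
Put $\mu=u^{-1/2}=e^{\Lambda/4}$. On the contact $W_0$ define the $2b\times2b$ matrix
\[
\Gamma:\ c\mapsto(\mu^{-1}q,\,-\mu f^+).
\]
We claim that $\Gamma$ and $\Gamma^{-1}$ are tame. The vector $f^+=-f^--H_{W_0W_0}q$ is the same as in a fully ordered lattice. Its component $\alpha$ is therefore $u\sum_{n=b+1}^{b+\alpha}\psi_n$, with $\psi_n$ continued by Eq.~(\ref{waves}). Summing the geometric series gives
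\[
\mu^{-1}q=\Theta\,\omega^{1/2}c,\qquad\mu f^+=(\Theta-\Theta_0)\,\omega^{-1/2}Jc .
\]
Here $\omega=\operatorname{diag}(\omega_k)$, $J$ is diagonal and unitary, $\Theta_{\alpha k}=e^{\ii p_k\alpha}/\sqrt{2b+1}$, and all entries of $\Theta_0$ equal $1/\sqrt{2b+1}$. We have $\|\Theta\|\le1$ and $|k|/b\le\omega_k\le2$, while $\Theta_0$ has rank one and norm at most $\sqrt b$. So $\Gamma$ is tame. Equating the two expressions for the flux gives $\Gamma^\dagger\sigma_2\Gamma=\sigma_3$. Hence $\Gamma^{-1}$ has the same singular values as $\Gamma$, and the claim follows.

Let $B_1=H_{W_0W_b}$, $X=H_{W_bW_b}$ and $B_2=H_{W_bW_{2b}}$, which are independent. Solving Eq.~(\ref{eq}) on $W_0$ and $W_b$, we find that a general solution equals $B_2^{-1}R\,\Gamma c$ on $W_{2b}$, where
\be
R=\big(-\mu B_1^t,\ \ \mu^{-1}XB_1^{-1}\big)
\ee
is a $b\times2b$ matrix. Thus $B_2^{-1}R\,\Gamma=(\bar Q_{2b},Q_{2b})$. By Eq.~(\ref{qq}), this matrix has singular values $\sqrt2\,s_i(Q_{2b})$. We remove $\Gamma$ by applying Eqs.~(\ref{gn}) and (\ref{tv}) to $\Gamma^{\pm1}$, and obtain
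\be\label{key}
D\simeq2\rho-5\tau,\qquad\rho_i=\av{\ln s_i(B_2^{-1}R)} .
\ee
We shall use two factorizations of $R$:
\begin{align}
RR^t&=(X+\ii Y)Y^{-1}(X+\ii Y)^\dagger,& Y&=\mu^2B_1^tB_1,\label{f1}\\
R&=(-1,\ X)\,\mathcal C,&\mathcal C&=\mu B_1^t\oplus\mu^{-1}B_1^{-1}.\label{f2}
\end{align}

\paragraph{The whole spectrum: proof of Theorem \ref{t1}.}
By Eq.~(\ref{f1}), $B_2^{-1}R$ has the singular values of $B_2^{-1}(X+\ii Y)Y^{-1/2}$. Apply Lemma~\ref{glue} with $S=\ii Y$ and $h=\Lambda/2$. Since $\av{\ln s_i(Y^{-1/2})}=\tau_i-\Lambda/4$, we get
\[
|[\rho-2\tau]_I|\le C(\Lambda+L_j).
\]
With Eqs.~(\ref{key}) and (\ref{red}), this is the first claim. The case $j=1$ is Eq.~(\ref{main}). By Eq.~(\ref{red}) and Lemma~\ref{tri}(b), $b\gamma_i\ge cb/i-C\ln b$, which gives Eq.~(\ref{top}). The claim on the minimal exponent follows from Eqs.~(\ref{main}) and (\ref{gb}). \qed

\paragraph{The bulk: proof of Theorem \ref{t2}.}
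Keeping only the first block of $R$ gives
\[
s_i(B_2^{-1}R)\ge\mu\,s_i(B_1)/\|B_2\|,\qquad\ln s_i(B_1)=-\ell_{b+1-i}(B_1).
\]
With $m=\lceil i/2\rceil$, Eq.~(\ref{weyl}) gives
\[
s_i(B_2^{-1}R)\le\mu\,s_m(B_2^{-1})\big(\|B_1\|+\|X\|s_m(B_1^{-1})\big).
\]
For $\varepsilon b\le i\le(1-\varepsilon)b$, Lemma~\ref{tri}(b) now shows that $\rho_i=\Lambda/4+O(1/\varepsilon)$ and $\tau_i=O(1/\varepsilon)$. Eq.~(\ref{bulk}) follows from Eq.~(\ref{key}).

For Eq.~(\ref{l1}) take $j=\lceil\varepsilon b^2/N\rceil$, so that $j-1\le\varepsilon b/5$. Apply Eq.~(\ref{bulk}), with $\varepsilon/2$, to the two windows of size $j$ that end and begin at $i$. Both $\gamma_i(b,N)$ and $\gamma_i$ decrease with $i$, so
\[
|D_i-\Lambda/2|\le N(\gamma_{i-j+1}-\gamma_{i+j-1})+C(L_j+1/\varepsilon).
\]
Summed over $i$, the first term telescopes. By Eq.~(\ref{gb}) its sum is at most $2(j-1)N\cdot C/(\varepsilon b)\le2Cb$. Finally $L_j\le\ln(N/b)+1/\varepsilon$. \qed

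\paragraph{The large exponents: proof of Theorem \ref{t3}(a).}
Let $k\Lambda/b\to z\in(0,\infty)$, $r_0=\lfloor b/\Lambda\rfloor$ and $r=\min(k,r_0)$. We claim that
\be\label{sum}
\sum_{i\le k}\rho_i=\sum_{i\le k}\tau_i+\sum_{i\le r}\tau_i+(k-2r)\frac\Lambda4+o(b).
\ee

For the upper bound, note that $s_i(\mathcal C)\le\max(\mu\|B_1\|,\mu^{-1}e^{\ell_i})$, where $\ell_i=\ell_i(B_1)$. Eqs.~(\ref{f2}) and (\ref{gn}) give
\[
\sum_{i\le k}\rho_i\le\sum_{i\le k}\tau_i+\av{\sum_{i\le k}\max\Big(\frac\Lambda4,\ \ell_i-\frac\Lambda4\Big)}+Ck .
\]
Since $\ell_i$ decreases, the sum inside the average is at most
\[
\sum_{i\le r}\ell_i+(k-2r)\Lambda/4+k\,|\ell_{r_0}-\Lambda/2| .
\]
The last term has mean $o(b)$ by Lemma~\ref{tri}(c).

For the lower bound, let $V$ consist of the top $k$ right singular vectors of $B_2^{-1}$. Then
\[
\vol_k(B_2^{-1}R)\ge\vol_k(B_2^{-1})\,\vol_k(V^tR),\qquad V^tR=\big(-\mu(B_1V)^t,\ \mu^{-1}V^tXB_1^{-1}\big).
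\]
Restrict the first block of $V^tR$ to the top $k-r$ left singular vectors of $B_1V$. Restrict the second to the top $r$ right singular vectors of $B_1^{-1}$. In the basis of right singular vectors of $B_1V$, the resulting $k\times k$ matrix is block triangular. Its determinant gives
\[
\vol_k(V^tR)\ge\mu^{k-2r}\,\vol_{k-r}(B_1V)\,\vol_r(B_1^{-1})\,|\det V_1^tXV_2| ,
\]
where the $b\times r$ isometries $V_1,V_2$ depend only on $B_1$ and $B_2$. By Lemmas~\ref{tri}(a) and \ref{inv}, the mean logarithms of the second and fourth factors are at least $-CkL_r$. Since $kL_r=O(b\ln\Lambda/\Lambda)=o(b)$, Eq.~(\ref{sum}) follows.

Subtract Eq.~(\ref{sum}) at two values $z_1<z_2$, and use $\tau_i\sim b/2i$ from Lemma~\ref{tri}(c). The sum of $\rho_i$ over $z_1<i\Lambda/b\le z_2$ is then
\[
b\int_{z_1}^{z_2}\varphi(z)\,dz+o(b),\qquad\varphi(z)=\frac1{2z}+\max\Big(\frac1{2z}-\frac14,\ \frac14\Big).
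\]
As $\rho_i$ is monotone and $\varphi$ is continuous, $\rho_i/\Lambda\to\varphi(z)$ whenever $i\Lambda/b\to z$. By Eq.~(\ref{key}), $[D]_I/\Lambda\to2\varphi(z)-5/(2z)$, which is Eq.~(\ref{up}). \qed

\paragraph{The small exponents: proof of Theorem \ref{t3}(b).}
Let $d_1\ge\dots\ge d_b$ be the numbers $|\Lambda/4-\ell_a(B_1)|$ in decreasing order. The singular values of $\mathcal C$ are $e^{\pm d_i}$. By Lemma~\ref{tri}(c), for $0<t<1/2$,
\[
\frac\Lambda b\,\#\{a:\ |\Lambda/4-\ell_a|\le t\Lambda/2\}\to\frac1{1/2-t}-\frac1{1/2+t}
\]
in probability. The right side increases continuously from $0$ to $\infty$, and its inverse function is $\Psi$. Put $n=b+1-i$. If $n\Lambda/b\to\zeta$, it follows that $d_i/\Lambda\to\Psi(\zeta)/2$ in probability. For $n\le b/2$ we have $d_i\le\Lambda/4+|\ell_{\lceil b/2\rceil}|+|\ell_b|$, and the last two terms have bounded means. Hence
\be\label{dl}
\av{d_i}/\Lambda\to\Psi(\zeta)/2 .
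\ee

To bound $\rho$ from below, let $K=(X+\ii Y)^{-1}$. Then
\[
Y^{1/2}+Y^{-1/2}=\big(K-\ii(1-XK)\big)\cdot(X+\ii Y)Y^{-1/2}.
\]
The left side has singular values $2\cosh d_i$. On the right, the first factor is tame by Lemma~\ref{inv}, and the second has the singular values of $R$. Eq.~(\ref{gn}) and $s_i(B_2^{-1}R)\ge s_i(R)/\|B_2\|$ give
\be\label{lo}
[\rho]_I\ge[\av d]_I-CL_j .
\ee

To bound $\rho_i$ from above, let $m=\lceil b\Lambda^{-3/2}\rceil$ and $k=n+2m$. Let $V$ consist of the last $k$ left singular vectors of $R$. It is independent of $B_2$, and $\|R^tV\|=s_{i-2m}(R)$. Test $R^t(B_2^t)^{-1}$ on the vectors $B_2^tVy$, with $y$ in the span of the top $n$ right singular vectors of $B_2^tV$. The min--max principle and Eq.~(\ref{f2}) give
\[
s_i(B_2^{-1}R)\le\frac{s_{i-2m}(R)}{s_n(B_2^tV)}\le\frac{(1+\|X\|)\,e^{d_{i-2m}}}{s_n(B_2^tV)} .
\]
Moreover $\vol_{n+m}(B_2^tV)\le\|B_2\|^{n-1}s_n(B_2^tV)^{m+1}$. Lemma~\ref{tri}(a) with $r=m$ therefore yields
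\[
-\av{\ln s_n(B_2^tV)}\le C(k/m)L_m=o(\Lambda),
\]
because $k/m$ is at most of order $\sqrt\Lambda$ and $L_m$ is of order $\ln\Lambda$. So $\rho_i\le\av{d_{i-2m}}+o(\Lambda)$.

Since $m\Lambda/b\to0$, this bound and Eqs.~(\ref{dl}) and (\ref{lo}) show that $[\rho]_I/\Lambda\to\Psi(\zeta)/2$. Here $\tau_i=O(1)$, so Eq.~(\ref{key}) gives Eq.~(\ref{low}). \qed

\section{Conclusions and perspectives}

We have found two sources of finite-size corrections in the Lyapunov spectrum of a BRM. The first is that the sample acts as if its length were $N-b$. This effect dominates the largest exponents, and it confirms the explanation of the $b/N$ law given in Ref.~\cite{KPI}. The second is the mismatch between the leads and the sample. Each contact multiplies the bulk singular values by a factor of order $(b/U^2)^{1/4}$, and the two together give the term $\Lambda/2$. For matched leads, $U=\sqrt b$, the averaged bulk correction is $O(1/N)$ uniformly in $b$.

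For $U=1$ the net correction changes sign at $i/b\approx3/\ln b$. This ratio exceeds $0.8$ for $b\le40$, which suggests why only convergence from below was seen in Ref.~\cite{KPI}. Our constants are not explicit, so we make no quantitative claim at such bandwidths. What we exclude is Eq.~(\ref{kpi}) as a large-$b$ law.

Theorem~\ref{t1} also controls the Landauer conductance $\mathcal G=\sum_i\cosh^{-2}x_i$. Since $\mathcal G$ lies between $\cosh^{-2}x_b$ and $b\cosh^{-2}x_b$, we have $\av{\ln\mathcal G}=-2N\gamma_b+O(\ln b)$ at every length $N\ge5b$.

Some questions remain open. For arbitrary $N$ we have identified the logarithmic term only after averaging over $b^{1-o(1)}$ neighbouring exponents. Eq.~(\ref{l1}) gives it for most individual bulk exponents when $N=b^{1+o(1)}$. We have not computed the term of order one in the bulk. Finally, $\Psi(0)=0$ suggests that the factor $\ln b$ can be removed for the minimal exponent, but our method does not prove this.

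\end{document}
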